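\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\operatorname{vol}}

\title{Essentially countable actions and nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hjorth asked whether essentially countable orbit equivalence relations of abelian Polish groups are essentially hyperfinite, and Allison showed that this fails for $\ell^1$.
We prove that it holds for all nuclear groups, for example $C^\infty(\R)$.
In the other direction, a separable Fr\'echet space in which nuclearity fails at all large scales, in particular every infinite-dimensional separable Banach space, classifies all treeable countable Borel equivalence relations.
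We deduce a characterization of nuclear Fr\'echet spaces in terms of Borel reducibility.
\end{abstract}

\maketitle

A countable Borel equivalence relation $E$ is {\it hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes.
It is {\it measure-hyperfinite} if every Borel probability measure has a conull Borel set on which $E$ is hyperfinite, and {\it treeable} if its classes are the components of an acyclic Borel graph.
The orbit equivalence relation of a Polish $G$-space $X$ is written $E^X_G$, and $G$ {\it classifies} $E$ if $E\le_B E^X_G$ for some such $X$.
We consider three properties of an abelian Polish group $G$:
\begin{itemize}
\item[(A)] every countable Borel equivalence relation that $G$ classifies is hyperfinite,
\item[(B)] every countable Borel equivalence relation that $G$ classifies is measure-hyperfinite,
\item[(C)] $G$ classifies every treeable countable Borel equivalence relation.
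\end{itemize}
Clearly (A) $\Rightarrow$ (B) $\Rightarrow$ $\neg$(C).
Under (A), every essentially countable $E^X_G$ is essentially hyperfinite.

Hjorth asked whether (A) always holds.
A version of this question is the motivation for the applications of $\sigma$-lacunarity in Greb\'{\i}k's paper \cite{Grebik}.
Allison \cite{Allison} proved that $\ell^1$ satisfies (C), so the remaining problem is to find out which groups satisfy (A).
We show that this is governed by Grothendieck's notion of nuclearity.

For symmetric convex subsets $C,D$ of a real vector space, let $d_k(C,D)$ be the infimum of all $t>0$ such that $C\subseteq tD+M$ for some subspace $M$ of dimension less than $k$.
Following Banaszczyk \cite[Section~7]{Ban}, an abelian Polish group $G$ is
\begin{itemize}
\item[(D)] {\it nuclear} if for every neighbourhood $V$ of $0$ and all $c,m>0$ there are a real vector space $L$, symmetric convex sets $C,D\subseteq L$ with $d_k(C,D)\le ck^{-m}$ for all $k\ge 1$, a subgroup $K\le L$ and a homomorphism $\varphi:K\to G$ such that $\varphi(K\cap C)$ is a neighbourhood of $0$ and $\varphi(K\cap D)\subseteq V$.
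\end{itemize}
This class contains the locally compact abelian Polish groups and the nuclear Fr\'echet spaces.
It is stable under closed subgroups, quotients by closed subgroups and countable products \cite[Section~7]{Ban}.

\begin{theorem}\label{th:nuclear}
Every nuclear Polish group satisfies {\rm (A)}.
In particular, its essentially countable orbit equivalence relations are essentially hyperfinite.
\end{theorem}

For the converse we turn to Fr\'echet spaces, which are always real, locally convex and separable.
Let $q\le p$ be continuous seminorms with closed unit balls $B_q\supseteq B_p$.
For a subspace $M$ of finite dimension $n\ge 1$ on which $q$ is a norm, put
$$\rho_{p,q}(M)=\left(\frac{\vol(B_q\cap M)}{\vol(B_p\cap M)}\right)^{1/n}.$$
Let $\Delta_{p,q}(r)\in[0,\infty]$ be the supremum of $\dim M$ over such $M$ with $\rho_{p,q}(M)\le r$.
We call a Fr\'echet space
\begin{itemize}
\item[(E)] {\it thick} if there is $q$ such that for every $p\ge q$ we have $\Delta_{p,q}(r)>r^{40}$ for all large $r$.
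\end{itemize}
Every non-nuclear Fr\'echet space satisfies this condition with ``arbitrarily large $r$'' in place of ``all large $r$'', and with any exponent in place of $40$, see Proposition~\ref{pr:volume}.
So a space can avoid both (D) and (E) only if its geometry oscillates between scales.

\begin{theorem}\label{th:thick}
Every thick Fr\'echet space satisfies {\rm (C)}.
In fact, it has a free continuous action whose orbit equivalence relation is Borel bireducible with the universal treeable countable Borel equivalence relation.
\end{theorem}

Oscillating spaces exist, and some of them satisfy (B).
Nevertheless, products detect nuclearity exactly.

\begin{theorem}\label{th:char}
The following are equivalent for a Fr\'echet space $G$.
\begin{enumerate}
\item $G$ is nuclear.
\item Whenever an abelian Polish group $H$ satisfies {\rm (B)}, so does $G\times H$.
\item There is no Fr\'echet space $H$ satisfying {\rm (B)} such that $G\times H$ satisfies {\rm (C)}.
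\end{enumerate}
\end{theorem}

We do not determine which oscillating spaces satisfy (A) or (B).
Theorem~\ref{th:gap} and the discussion after it show that a complete description of (A) is tied to open problems on amenability and hyperfiniteness.

\section{Applications}

Property (A) was known for abelian groups that are countable (Gao and Jackson \cite{GJ}), non-archimedean (Ding and Gao \cite{DG}, see also \cite{Grebik}), locally compact (Cotton \cite{Cotton}), and for quotients of closed subgroups of countable products of locally compact abelian groups (Allison \cite{Allison}).
All these groups are nuclear.
Their neighbourhoods of $0$ come from locally compact quotients, which is not so for the groups in the next corollary.
Our proof of Theorem~\ref{th:nuclear} keeps the plan of \cite{Grebik}, namely to pass to lacunary sections.
Its combinatorial input is the recent hyperfiniteness theorem of Greb\'{\i}k, Marks, Rozho\v{n} and Shinko \cite{GMRS}.
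The link between nuclearity and metric entropy that makes their theorem applicable goes back to Mityagin \cite{Mit}.

\begin{corollary}\label{cor:smooth}
Property {\rm (A)} holds for the space of smooth functions on a second countable manifold, for the Schwartz space $\mathcal{S}(\R^n)$, for the space of holomorphic functions on an open subset of $\mathbb{C}^n$, and for the space $s$ of rapidly decreasing sequences.
In particular, every countable Borel equivalence relation that is Borel reducible to the coset relation $\R^\N/s$ is hyperfinite.
\end{corollary}
\begin{proof}
These are nuclear Fr\'echet spaces, and $s$ acts continuously on $\R^\N$ by translation.
\end{proof}

On the negative side, Frisch and Shinko announced that every countable Borel equivalence relation is classified by some abelian Polish group, and Wang \cite{Wang} showed that each of them is Borel reducible to $\R^\N/c_0$.
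Hence, by Theorem~\ref{th:nuclear}, no nuclear Polish group classifies $\R^\N/c_0$.
The constructions in \cite{Allison} and \cite{Wang} use special spaces.
Theorem~\ref{th:thick} shows that any infinite-dimensional Banach space gives a counterexample to Hjorth's question.

\begin{corollary}\label{cor:Banach}
A separable Banach space satisfies {\rm (A)} if it has finite dimension, and {\rm (C)} otherwise.
\end{corollary}
\begin{proof}
Finite-dimensional spaces are nuclear.
Otherwise, let $q$ be the norm.
If $q\le p\le cq$, then $\Delta_{p,q}(r)=\infty$ for $r\ge c$.
\end{proof}

For example, $C^k[0,1]$ satisfies (A) if and only if $k=\infty$.
The next corollary gives families in which the change from (A) to (C) takes place exactly at nuclearity.
For an increasing sequence $0<a_n\to\infty$ and $R\in\{0,\infty\}$, the power series space $\Lambda_R(a)$ consists of the sequences $x$ with $\|x\|_t=(\sum_n x_n^2e^{2ta_n})^{1/2}<\infty$ for all $t<R$.

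\begin{corollary}
Suppose that $\lambda=\lim_n a_n/\log n$ exists in $[0,\infty]$.
Then $\Lambda_R(a)$ satisfies {\rm (A)} if it is nuclear, and {\rm (C)} otherwise.
\end{corollary}
\begin{proof}
If the space is not nuclear, then either $R=0$ and $\lambda<\infty$, or $R=\infty$ and $\lambda=0$, see \cite[Chapter~29]{MV}.
In both cases there is $u<R$ with $(t-u)\lambda<1/50$ for all $t<R$.
Let $q=\|\cdot\|_u$ and $q\le p\le c\|\cdot\|_t$, where $t\ge u$.
On the span of the first $n$ coordinates we have $p\le ce^{(t-u)a_n}q\le cn^{1/50}q$ for large $n$.
So the space is thick.
\end{proof}

The next result concerns the cases that we leave open.
It is proved in Section~\ref{sec:main}.

\begin{theorem}\label{th:gap}
Let $0<\theta<1$ and let $\mathcal{G}$ be a Borel graph whose balls of radius $r$ have size uniformly bounded by $\exp(O(r^\theta))$.
Then the connectedness relation of $\mathcal{G}$ is classified by a Fr\'echet space that satisfies {\rm (B)}.
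\end{theorem}

So if (B) implies (A) for Fr\'echet spaces, then all Borel actions of the first Grigorchuk group are hyperfinite.
If it does not, then some measure-hyperfinite relation is not hyperfinite.
Neither conclusion is known, see \cite{GMRS}.

\section{Proofs of the theorems}\label{sec:main}

All acting Polish groups below are abelian and written additively.
We use the following standard facts, see \cite{JKL,KM}.
Among countable Borel equivalence relations, both hyperfiniteness and measure-hyperfiniteness pass downwards under $\le_B$.
Each of them holds for $E$ once it holds for the restrictions of $E$ to the members of a countable Borel cover.

Let $X$ be a Polish $G$-space and $V$ a neighbourhood of $0$.
For $B\subseteq X$, let $E^B_G$ be the restriction of $E^X_G$ to $B$.
We call a Borel set $B$ a {\it $V$-section} if $E^B_G$ is a countable Borel equivalence relation and $(V\cdot x)\cap B=\{x\}$ for all $x\in B$.
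For $A\subseteq G$, let $A^{[r]}$ be the $r$-fold sumset of $A$.
Let $P(A,V)$ be the supremum of the sizes of those subsets of $A$ in which all differences of distinct elements lie outside $V$.

A {\it cocycle} on an equivalence relation $E$ is a map $\alpha:E\to G$ with $\alpha(x,y)+\alpha(y,z)=\alpha(x,z)$.
It is {\it $V$-lacunary} if $\alpha(x,y)\in V$ implies $x=y$.
We write $\F_2$ for the free group on generators $a,b$.

The following propositions are proved in Section~\ref{sec:tech}.
The first one is a form of the main theorem of \cite{Grebik} in which the whole action need not be essentially countable.

\begin{proposition}\label{pr:sections}
Suppose that $E^B_G$ is hyperfinite (measure-hyperfinite) for every neighbourhood $V$ of $0$ and every $V$-section $B$ of a Polish $G$-space.
Then $G$ satisfies {\rm (A)} (respectively {\rm (B)}).
\end{proposition}

\begin{proposition}\label{pr:graphs}
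Let $B$ be a $V$-section and $U$ a symmetric open neighbourhood of $0$ with $P(U^{[r]},V)<\infty$ for all $r$.
There are Borel graphs $\mathcal{G}_0\subseteq\mathcal{G}_1\subseteq\dots$ whose union generates $E^B_G$, and constants $c_m$, such that each ball of radius $r$ in $\mathcal{G}_m$ has at most $(r+1)^{c_m}P(U^{[r]},V)$ points.
\end{proposition}

\begin{proposition}\label{pr:cocycle}
Let $E$ be a countable Borel equivalence relation, $\alpha:E\to G$ a Borel cocycle and $V$ a neighbourhood of $0$.
Suppose that $\{y\in[x]_E:\alpha(x,y)\in V\}$ is finite for every $x$.
Then $E\sim_B E^X_G$ for a free Polish $G$-space $X$.
\end{proposition}

\begin{proposition}\label{pr:free}
If $G$ does not satisfy {\rm (B)}, then the orbit equivalence relation of some free probability measure preserving Borel action of $\F_2$ has a Borel cocycle into $G$ that is $V$-lacunary for some neighbourhood $V$ of $0$.
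\end{proposition}

\begin{proposition}[Banaszczyk {\cite[Section~6]{Ban}}]\label{pr:volume}
Let $G$ be a non-nuclear Fr\'echet space and $\kappa>0$.
There is a continuous seminorm $q$ such that for every continuous seminorm $p\ge q$ we have $\Delta_{p,q}(r)>r^\kappa$ for infinitely many $r\in\N$.
\end{proposition}

\begin{proposition}\label{pr:space}
Let $(s_i)_{i\ge1}$ and $(n_i)_{i\ge1}$ be positive integers such that $s_i\to\infty$ and $(n_1+\dots+n_{i-1})\log s_i=o(s_i)$.
There are weights $1=w_{i,0}\le w_{i,1}\le\dots\le s_1\cdots s_i$ such that the Fr\'echet space
$$H=\Big\{x\in\prod_i\R^{n_i}:\lim_i w_{i,j}|x_i|_\infty=0\text{ for all }j\Big\},\qquad \|x\|_j=\sup_i w_{i,j}|x_i|_\infty,$$
satisfies {\rm (B)}.
\end{proposition}

We also need the following theorem.
It is proved in \cite{GMRS} with an exponent $\gamma\approx0.1523$, which is larger than $1/7$.

\begin{theorem}[{\cite[Theorem~A]{GMRS}}]\label{th:GMRS}
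Let $\mathcal{G}_0\subseteq\mathcal{G}_1\subseteq\dots$ be Borel graphs on a standard Borel space.
Suppose that in each $\mathcal{G}_m$ the balls of radius $r$ have size $\exp(O(r^{1/7}))$.
Then the connectedness relation of $\bigcup_m\mathcal{G}_m$ is hyperfinite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:nuclear}]
Fix a neighbourhood $V$ of $0$.
By Propositions~\ref{pr:sections} and~\ref{pr:graphs} and Theorem~\ref{th:GMRS}, it suffices to find a symmetric open neighbourhood $U$ of $0$ with $\log P(U^{[r]},V)=O(r^{1/7})$.

Take $L,C,D,K,\varphi$ from (D) for $c=1/2$ and $m=8$, and choose $U\subseteq\varphi(K\cap C)$.
Since $d_1(C,D)<1$, we have $C\subseteq D$.
Given $r\ge1$, let $k=\lceil(4r)^{1/8}\rceil$.
There is a subspace $M$ of dimension less than $k$ with $rC\subseteq\frac14D+M$.

Let $g_1,\dots,g_N\in U^{[r]}$ have pairwise differences outside $V$.
Write $g_i=\varphi(z_i)$ with $z_i\in K\cap rC$.
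Then $z_i-z_j\notin D$ for $i\ne j$.
Pick $y_i\in M$ with $z_i-y_i\in\frac14D$.
We get $y_i\in(r+1)D$ and $y_i-y_j\notin\frac12D$.
The Minkowski functional of $D$ is a seminorm on the span of $D\cap M$.
After dividing by its kernel, we have $N$ points at mutual distances at least $1/2$ in a ball of radius $r+1$ of a normed space of dimension less than $k$.
Comparing volumes gives $N\le(4r+5)^k$.
Hence $\log P(U^{[r]},V)=O(r^{1/8}\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thick}]
Let $E$ be the orbit equivalence relation of the free part of the shift $\F_2\curvearrowright2^{\F_2}$.
It is universal among treeable countable Borel equivalence relations \cite[Theorem~3.17]{JKL}.
Let $T$ be its $4$-regular treeing, with oriented edges $(x,a\cdot x)$ and $(x,b\cdot x)$.
We label the edges by elements of the thick space $G$ so that sums along long paths avoid a fixed neighbourhood of $0$.
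Each label is a series, and its $k$-th term takes care of paths of length about $2^k$.

We use the following special case of an inequality of Bobkov and Chistyakov \cite{BC}.

\begin{claim*}
Let $K\subseteq\R^n$ be a symmetric convex body and $\ell\ge2$.
The sum of $\ell$ independent uniform random points of $K$ has density at most $(e/\ell)^{n/2}/\vol(K)$.
\end{claim*}
\begin{proof}
Let $u=1_K/\vol(K)$ and $t=\ell/(\ell-1)$.
The sharp Hausdorff--Young inequality \cite{Beckner} says that $\|\hat u\|_\ell\le(t^{1/t}/\ell^{1/\ell})^{n/2}\|u\|_t$.
Since $\|u\|_t^\ell=1/\vol(K)$ and $t^{\ell-1}\le e$, Fourier inversion gives $\|u^{*\ell}\|_\infty\le\|\hat u\|_\ell^\ell\le(e/\ell)^{n/2}/\vol(K)$.
\end{proof}

Let $q$ witness (E), and let $q\le p_1\le p_2\le\dots$ be seminorms that generate the topology.
We apply (E) with $r=2^{k/5}$ and diagonalize.
This gives $k_0\ge1$, indices $j(k)\to\infty$ and finite-dimensional subspaces $M_k$, $k\ge k_0$, with
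$$n_k=\dim M_k>2^{8k}\quad\text{and}\quad\rho_{p_{j(k)},q}(M_k)\le2^{k/5}.$$
Put $\varepsilon_k=2^{-k/4}$.

An edge of $T$ shares a simple path of length less than $2^{k+1}$ with fewer than $4^{2^{k+1}}$ other edges.
A Borel graph of degree at most $d$ has a proper Borel colouring with $d+1$ colours \cite[Proposition~4.6]{KST}.
So there is a Borel colouring $c_k$ of the edges of $T$ with $4^{2^{k+1}}$ colours that is injective on each such path.
For $k\ge k_0$ and each colour $i$ of $c_k$, let $\xi_{k,i}$ be a uniform random point of $B_{p_{j(k)}}\cap M_k$, all chosen independently.

Consider a simple path with edges $f_1,\dots,f_\ell$, where $2^k\le\ell<2^{k+1}$ and $k\ge k_0$.
Let $\sigma_t=\pm1$ indicate whether the path follows the orientation of $f_t$.
The {\it pattern} of the path consists of $\ell$, the signs $\sigma_t$ and the colours $c_m(f_t)$ for $k_0\le m\le5k$.
For a given $k$, the number of patterns is at most
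$$2^k\Big(2\prod_{m\le5k}4^{2^{m+1}}\Big)^{2^{k+1}}=\exp(O(2^{6k})).$$
The random vector
$$Z=\sum_{t=1}^\ell\ \sum_{m=k_0}^{5k}\sigma_t\,\varepsilon_m\,\xi_{m,c_m(f_t)}$$
depends only on the pattern.

Condition on all $\xi_{m,i}$ with $m\ne k$.
The colours $c_k(f_t)$ are distinct and each $\xi_{k,i}$ is symmetric.
Therefore $Z=g+\varepsilon_kS$, where $g\in G$ is fixed and $S$ is a sum of $\ell$ independent uniform points of $B_{p_{j(k)}}\cap M_k$.
The set $\{y\in M_k:q(g+\varepsilon_ky)\le1\}$ lies in a translate of $(2/\varepsilon_k)(B_q\cap M_k)$.
By the Claim, for large $k$ we have
$$\mathbb{P}(q(Z)\le1)\le\left(\sqrt{\frac{e}{\ell}}\cdot\frac{2}{\varepsilon_k}\cdot2^{k/5}\right)^{n_k}\le\big(2\sqrt e\cdot2^{-k/20}\big)^{n_k}\le\exp(-2^{8k}).$$
The sum of these probabilities over all patterns is finite.
By the Borel--Cantelli lemma, we can fix values of the $\xi_{k,i}$ such that $q(Z)>1$ for all sufficiently long simple paths.

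Label the oriented edge $f$ by $\sum_{m\ge k_0}\varepsilon_m\xi_{m,c_m(f)}$.
The series converges absolutely in every $p_j$ because $j(m)\to\infty$, and the labelling is Borel.
Since $T$ is acyclic, signed sums of labels along paths define a Borel cocycle $\alpha:E\to G$.
If the path above joins $x$ to $y$, then
$$q(\alpha(x,y)-Z)\le2^{k+1}\sum_{m>5k}2^{-m/4}=O(2^{-k/4}).$$
Hence there is $R$ such that $q(\alpha(x,y))>1/2$ whenever the distance of $x$ and $y$ in $T$ exceeds $R$.
Proposition~\ref{pr:cocycle} applies with $V=\frac12B_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
The implication (2) $\Rightarrow$ (3) holds because (B) excludes (C).

(1) $\Rightarrow$ (2).
Suppose that $H$ satisfies (B) and $G\times H$ does not.
By Proposition~\ref{pr:free}, there are a free measure preserving action of $\F_2$ on a standard probability space $(Z,\nu)$ and a Borel cocycle $(\alpha,\beta)$ into $G\times H$ that is $(B_q\times W)$-lacunary.
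Here $q$ is a continuous seminorm on $G$ and $W$ is a neighbourhood of $0$ in $H$.

By the K\=omura--K\=omura theorem \cite[Chapter~29]{MV}, $G$ is isomorphic to a subspace of $s^\N$.
The topology of $s$ is given by the norms $\sup_k k^m|x_k|$.
So suitable multiples of coordinates give continuous linear functionals $f_1,f_2,\dots$ on $G$ with
$$q(g)\le\sup_k|f_k(g)|\quad\text{and}\quad\sum_k|f_k(g)|<\infty\qquad\text{for all }g\in G.$$
Write $f=(f_k)_k:G\to\R^\N$.
For an integer $N\ge1$, let $Q=[0,N)^N\times\prod_{k>N}[0,1)$, equipped with the product of the normalized Lebesgue measures.
For $\gamma\in\{a,b\}$, consider the partial map
$$(z,t)\mapsto\big(\gamma\cdot z,\ t+f(\alpha(z,\gamma\cdot z))\big)$$
on $Z\times Q$, defined whenever its value lies in $Z\times Q$.
It is a measure preserving Borel injection.
Putting $g_z=\alpha(z,\gamma\cdot z)$, the complement of its domain has measure at most
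$$\int\min\Big\{1,\ \frac1N\sum_{k\le N}|f_k(g_z)|+\sum_{k>N}|f_k(g_z)|\Big\}\,d\nu(z).$$
By dominated convergence, we can fix $N$ such that this is less than $1/2$ for both $\gamma$.

Let $S$ be the equivalence relation generated by the two partial maps.
Their graph is acyclic, since $\F_2$ acts freely on $Z$, and the measures of their domains add up to more than $1$.
An acyclic graphing attains the cost of the relation that it generates, while hyperfinite relations have cost at most $1$, see \cite{Gab,KM}.
So $S$ is not measure-hyperfinite.

On the other hand, $Q$ is a finite union of translates $Q'$ of $[0,1)^\N$.
Let $(z,t)$ and $(z',t')$ be $S$-equivalent points of $Z\times Q'$.
Then $t'-t=f(\alpha(z,z'))$, and so $q(\alpha(z,z'))\le1$.
If in addition $\beta(z,z')\in W$, then $z=z'$, and consequently $t=t'$.
Thus $\beta$ induces a $W$-lacunary cocycle on the restriction of $S$ to $Z\times Q'$.
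By Proposition~\ref{pr:cocycle}, $H$ classifies this restriction, which is therefore measure-hyperfinite.
It follows that $S$ is measure-hyperfinite, a contradiction.

(3) $\Rightarrow$ (1).
Suppose that $G$ is not nuclear.
We build a space $H$ that supplies the scales at which $G$ fails to be thick.
Take $q$ from Proposition~\ref{pr:volume} for $\kappa=2000$.
Let $q\le p_1\le p_2\le\dots$ be continuous seminorms such that every continuous seminorm lies below some $p_i$.
Choose integers $r_i\ge2$ so that, with $s_i=r_i^{41}$,
$$\Delta_{p_i,q}(r_i)>r_i^{2000}\quad\text{and}\quad r_{i+1}\ge s_1\cdots s_i.$$
Put $n_i=2r_{i+1}^{40}$.
Then $n_1+\dots+n_{i-1}\le4r_i^{40}$, so Proposition~\ref{pr:space} gives a space $H$ that satisfies (B).
Its weights obey $w_{i,j}\le s_1\cdots s_i\le r_i^{42}$.

By Theorem~\ref{th:thick}, it remains to check that $G\times H$ is thick.
Let $\bar q(g,h)=\max\{q(g),\|h\|_0\}$ and let $\bar p\ge\bar q$ be a continuous seminorm.
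For large $i$ we have $\bar p\le p_i$ on $G$, and hence
$$\Delta_{\bar p,\bar q}(r)>r_i^{2000}\ge r^{40}\qquad\text{for }r_i\le r\le r_i^{50}.$$
On $H$ we have $\bar p\le c\|\cdot\|_j$ for some $c$ and $j$.
So for large $i$ we get $\bar p\le cr_i^{42}\bar q\le r_i^{50}\bar q$ on the $i$-th block $\R^{n_i}$, and hence
$$\Delta_{\bar p,\bar q}(r)\ge n_i>r^{40}\qquad\text{for }r_i^{50}\le r\le r_{i+1}.$$
The two ranges cover all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Let $d$ be the graph distance and let $v(r)\ge2$ be an integer upper bound on the size of balls of radius $r$, with $\log v(r)=O(r^\theta)$.
Given integers $1\le R<R'$, use \cite[Proposition~4.6]{KST} to find a Borel colouring with $N=v(2R')$ colours in which distinct points at distance at most $2R'$ have different colours.

We need sets of colours $A_1,\dots,A_n$ such that, for each set $I$ of at most $v(R)$ colours and each colour $c\notin I$, some $A_t$ contains $c$ and is disjoint from $I$.
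A uniformly random set works for a given pair $(I,c)$ with probability at least $2^{-v(R)-1}$, and there are at most $(N+1)^{v(R)+1}$ pairs.
So we may take $n\le C(R)\log N$, where $C(R)$ does not depend on $R'$.
Identify $A_t$ with the set of points whose colour lies in it, and put
$$F(x)=\big(\min\{1,d(x,A_t)/R\}\big)_{t\le n}.$$
This Borel map satisfies $|F(x)-F(y)|_\infty\le d(x,y)/R$.
If $R<d(x,y)\le R'$, then the colour of $x$ does not occur in the $R$-ball around $y$, and so $|F(x)-F(y)|_\infty=1$.

Now choose integers $2\le s_1<s_2<\dots$ recursively.
Put $R_i=i\,s_1\cdots s_i$, and let $F_i$, with values in $\R^{n_i}$, be the map above for $R=R_i$ and $R'=R_{i+1}$.
Once $s_1,\dots,s_i$ are fixed, we have $n_i=O(s_{i+1}^\theta)$.
We can therefore take $s_{i+1}$ so large that $(n_1+\dots+n_i)\log s_{i+1}\le s_{i+1}/i$.
Let $H$ be given by Proposition~\ref{pr:space}.
For connected points $x,y$, put $\alpha(x,y)=(F_i(y)-F_i(x))_i$.
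Since $w_{i,j}|F_i(y)-F_i(x)|_\infty\le d(x,y)/i$, this is a Borel cocycle into $H$.
Moreover, $\|\alpha(x,y)\|_0\ge1$ whenever $d(x,y)>R_1$.
Proposition~\ref{pr:cocycle} completes the proof.
\end{proof}

\section{Technical Proofs}\label{sec:tech}

\begin{proof}[Proof of Proposition~\ref{pr:sections}]
Let $\psi$ be a Borel reduction of a countable Borel equivalence relation $E$ to $E^X_G$, and let $A$ be its range.
As $\psi$ is countable-to-one, the Lusin--Novikov theorem \cite[18.10]{Kec} shows that $A$ is Borel and that $E^A_G=(\psi\times\psi)(E)$ is a countable Borel equivalence relation.
It is enough to cover $A$ by countably many sets, each of which is a $V$-section for some $V$.

The set $E^X_G\cap(X\times A)$ is analytic and has countable vertical sections.
By a theorem of Lusin \cite[35.13]{Kec}, it is covered by the graphs of countably many Borel maps $\pi_i:X\to X$.
For $i\in\N$ and a non-empty set $O$ from a countable basis of $G$, let
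$$B_{i,O}=\{x\in A:\pi_i(g\cdot x)=x\text{ for comeager many }g\in O\}.$$
This set is Borel by \cite[16.1]{Kec}.
For each $x\in A$, the Borel sets $\{g:\pi_i(g\cdot x)=x\}$, $i\in\N$, cover $G$.
One of them is comeager in some $O$, so the sets $B_{i,O}$ cover $A$.

Suppose that $x$ and $y=h\cdot x$ lie in $B_{i,O}$, where $h\in O-O$.
The open set $O\cap(O-h)$ is non-empty, and for comeager many $g$ in it we have
$$y=\pi_i(g\cdot y)=\pi_i((g+h)\cdot x)=x.$$
So $B_{i,O}$ is an $(O-O)$-section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:graphs}]
Take finite symmetric sets $0\in F_0\subseteq F_1\subseteq\dots$ with dense union, and let
$$R_m=\{(x,y)\in B\times B:y\in(F_m+U)\cdot x\}.$$
These relations are analytic, symmetric and increasing, and their union is $E^B_G$.
A point $y$ that can be reached from $x$ in at most $r$ steps of $R_m$ has the form $g_y\cdot x$ with $g_y\in F_m^{[r]}+U^{[r]}$.
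For distinct such points $y,z$ we have $g_y-g_z\notin V$, because $B$ is a $V$-section.
Commutativity gives $|F_m^{[r]}|\le(r+1)^{|F_m|}$.
So there are at most $(r+1)^{|F_m|}P(U^{[r]},V)$ such points.

The property of a relation that this bound holds for all $x$ and $r$ is ${\bf\Pi}^1_1$ on ${\bf\Sigma}^1_1$.
By the first reflection theorem \cite[35.10]{Kec}, it is shared by some Borel relation $R'_m\supseteq R_m$.
Let $\mathcal{G}_m$ consist of the pairs $(x,y)\in E^B_G$ with $x\ne y$ such that both $(x,y)$ and $(y,x)$ lie in $\bigcap_{k\ge m}R'_k$.
These graphs are increasing, they satisfy the bound, and $\mathcal{G}_m$ contains all pairs of distinct points from $R_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cocycle}]
We use Mackey's construction of the range of a cocycle, in the form in which it appears in \cite{Allison}.
Let $E$ live on the Polish space $Y$ and put
$$D_x=\{(y,\alpha(x,y)):y\in[x]_E\}\subseteq Y\times G.$$
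Let $W$ be an open neighbourhood of $0$ with $W-W\subseteq V$.
If $\alpha(x,y)$ and $\alpha(x,z)$ lie in the same translate of $W$, then $\alpha(y,z)\in V$.
So $D_x$ meets each set $Y\times(g+W)$ in a finite set, and therefore it is closed.

The group $G$ acts in a Borel way on the Effros space of closed subsets of $Y\times G$ by translating the second coordinate.
The map $(x,g)\mapsto g+D_x$ is Borel by the Lusin--Novikov theorem.
It is countable-to-one because $(x,g)\in g+D_x$.
Hence its range $X$ is Borel, and the map has a Borel right inverse on $X$.
The action on $X$ is free, since each $D_x$ is the graph of a non-empty function.

If $(x,y)\in E$, then $D_x=\alpha(x,y)+D_y$.
Conversely, the projection of $g+D_x$ to $Y$ is $[x]_E$.
So $x\mapsto D_x$ reduces $E$ to $E^X_G$, and the first coordinate of the right inverse reduces $E^X_G$ to $E$.
By \cite[Theorem~5.2.1]{BK}, the Borel structure of $X$ comes from a Polish topology in which the action is continuous.
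\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:free}]
By Proposition~\ref{pr:sections}, there is a $V$-section $B$ such that $E^B_G$ is not measure-hyperfinite.
We may assume that the measure witnessing this is quasi-invariant.
By the Connes--Feldman--Weiss theorem \cite{CFW}, $E^B_G$ is not amenable with respect to it.
Its Maharam extension on $B\times\R$ preserves a $\sigma$-finite measure.
It is again non-amenable, being a skew product with the amenable group $\R$, see \cite{Zim}.
Restrict it to a large enough set of finite measure and take a suitable ergodic component.
We obtain a non-amenable ergodic probability measure preserving relation $S$ with a Borel homomorphism to $E^B_G$ that is injective on each class.

Bowen, Hoff and Ioana \cite{BHI}, extending a theorem of Gaboriau and Lyons, proved that the Bernoulli extension with base $[0,1]$ of any such $S$ contains, almost everywhere, the orbits of a free probability measure preserving action of $\F_2$.
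The projection from this extension to $S$ is bijective on classes.
So we have a free action of $\F_2$ preserving a probability measure on a standard Borel space $Z$, and a Borel map $\pi:Z\to B$ that sends each orbit injectively into an $E^B_G$-class.

By the Jankov--von Neumann theorem \cite[18.1]{Kec}, for $\gamma\in\{a,b\}$ we can measurably choose $\alpha(z,\gamma\cdot z)\in G$ that moves $\pi(z)$ to $\pi(\gamma\cdot z)$.
The choice is Borel once an invariant null set is discarded.
By freeness it extends to a Borel cocycle with $\alpha(z,z')\cdot\pi(z)=\pi(z')$.
If $\alpha(z,z')\in V$, then $\pi(z)=\pi(z')$, and so $z=z'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:volume}]
Suppose that the conclusion fails.
Then for every $q$ there is $p\ge q$ such that $\rho_{p,q}(M)\ge n^{1/(2\kappa)}$ for all $M$ of sufficiently large dimension $n$.
For $p'\ge p\ge q$ we have $\rho_{p',q}(M)=\rho_{p',p}(M)\rho_{p,q}(M)$.
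Iterating, for every $q$ and $m$ we find $p\ge q$ with $\rho_{p,q}(M)\ge n^{m+1}$ for large $n$.

Let $0<\delta<d_n(B_p,B_q)$.
We can successively pick $x_1,\dots,x_n\in B_p$ such that $q(x_k-y)>\delta$ for all $y$ in the span of $x_1,\dots,x_{k-1}$.
Then $q$ is a norm on their span $M$.
Measure volume in $M$ using the coordinates $t_1,\dots,t_n$ with respect to this basis.
The set $B_p\cap M$ contains all $\pm x_k$, so its volume is at least $2^n/n!$.
Among the points of $B_q\cap M$ with given $t_{k+1},\dots,t_n$, the coordinate $t_k$ varies by at most $2/\delta$.
So the volume of $B_q\cap M$ is at most $(2/\delta)^n$, and $\rho_{p,q}(M)\le n/\delta$.

It follows that $d_n(B_p,B_q)\le n^{-m}$ for large $n$.
The existence of such $p$ for all $q$ and $m$ is Mityagin's criterion for nuclearity \cite{Mit}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:space}]
Let $\tau:\{1,2,\dots\}\to\{0,1,\dots\}$ take each value infinitely often, and put
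$$w_{i,j}=\prod_{l\le i,\ \tau(l)<j}s_l.$$
Every neighbourhood of $0$ in $H$ contains one of the form $V=\{x:\|x\|_j\le\delta\}$.
By Proposition~\ref{pr:sections}, it suffices to consider a $V$-section $B$ for such $V$.
Let $U=\{x:\|x\|_{j+1}<\delta/2\}$.

Take $i$ with $\tau(i)=j$, and let $x\in U^{[s_i]}=s_iU$.
For $l\ge i$ we have $w_{l,j+1}\ge s_iw_{l,j}$, and so $w_{l,j}|x_l|_\infty<\delta/2$.
For $l<i$, each coordinate of $w_{l,j}x_l$ lies in $[-s_i\delta/2,s_i\delta/2]$.
Dividing this interval into $s_i$ equal parts, we get
$$P(U^{[s_i]},V)\le s_i^{\,n_1+\dots+n_{i-1}}.$$
Hence $P(U^{[r]},V)$ is finite for all $r$, and $\liminf_r\frac1r\log P(U^{[r]},V)=0$.

Let $\mathcal{G}_m$ be one of the graphs from Proposition~\ref{pr:graphs}.
Denote its distance by $d$ and the maximal size of an $r$-ball by $v(r)$.
Since $v$ is submultiplicative, we get $\log v(r)=o(r)$.
So for $\varepsilon>0$ we can normalize $y\mapsto e^{-\varepsilon d(x,y)}$ to a probability vector $\lambda^\varepsilon_x$ on the component of $x$.
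For adjacent $x,x'$ we have $\|\lambda^\varepsilon_x-\lambda^\varepsilon_{x'}\|_1\le e^{2\varepsilon}-1$.
Thus the connectedness relation of $\mathcal{G}_m$ is amenable, and it is measure-hyperfinite by \cite{CFW}.
Measure-hyperfiniteness is preserved by increasing unions, by a theorem of Dye and Krieger, see \cite{KM}.
Therefore $E^B_H$ is measure-hyperfinite.
\end{proof}

\end{document}
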